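\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Isolated Singularities of the Choquard-Pekar Equation\\ below and above the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the isolated singularities of nonnegative solutions of
\[
-\Delta u=(|x|^{-\alpha}*u^\lambda)u^{\lambda-1}\quad\text{in }B_2(0)\setminus\{0\}\subset\R^n,\quad n\ge3,
\]
in a range of exponents for which the corresponding inequality has arbitrarily large solutions. The range extends beyond the critical exponent, and it has no upper end when $n=3$ and $\alpha\ge1$. For noncritical $\lambda$ in this range, and with no growth or energy assumption, every solution that is unbounded at $0$ is asymptotically radial and comparable to $|x|^{-\tau}$, where $\tau=\frac{n+2-\alpha}{2(\lambda-1)}$. If $\tau\le\frac{n+6}{2}$, it is asymptotic to the explicit homogeneous solution. We give examples showing that these restrictions cannot in general be removed.
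\medskip

\noindent{\it Keywords}: Choquard-Pekar equation; isolated singularity; pointwise bound; supercritical exponent; asymptotic symmetry.
\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the Choquard-Pekar equation with an isolated singularity,
\begin{equation}\label{eq}
-\Delta u=(|x|^{-\alpha}*u^\lambda)u^{\lambda-1}\quad\text{in }B_2(0)\setminus\{0\}\subset\R^n,
\end{equation}
where $n\ge3$, $\alpha\in(0,n)$ and $\lambda>1$. A \emph{solution} is a measurable function $u:\R^n\to[0,\infty)$ which satisfies \eqref{eq} pointwise and for which
\begin{equation}\label{class}
u\in C^2(B_2(0)\setminus\{0\}),\qquad \int_{\R^n}\frac{u(y)^\lambda}{(1+|y|)^\alpha}\,dy<\infty .
\end{equation}
The last condition only says that the convolution is finite. Equations of this type model polarons and self-gravitating matter; see the survey \cite{MV}.

Three exponents are relevant:
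\[
\lambda_*=1+\frac{n+2-\alpha}{n-2+\min\{\alpha,n-2\}},\qquad
\lambda_c=\frac{2n-\alpha}{n-2},\qquad
\lambda^*=1+\frac{n+2-\alpha}{n-2-\min\{\alpha,1\}} .
\]
Here $\lambda^*=\infty$ if $n=3$ and $\alpha\ge1$. We have $\lambda_*<\lambda_c<\lambda^*$, and $\lambda_c$ is the conformally invariant exponent.

Ghergu and Taliaferro \cite{GT} studied the inequalities $0\le-\Delta u\le(|x|^{-\alpha}*u^\lambda)u^\sigma$. For $\sigma=\lambda-1$ their results say that solutions are $O(|x|^{2-n})$ if $\lambda<\lambda_*$, while for $\lambda>\lambda_*$ they can grow faster than any prescribed function. Chen and Zhou \cite{CZ1,CZ2} classified the singularities of the equation with operator $-\Delta+1$ in the range where a Dirac mass can occur, and showed that outside this range the singularity is invisible in the sense of distributions. For $\lambda=\lambda_c$, Andrade, Feng, Piccione and Yang \cite{AFPY} proved the sharp upper bound and asymptotic symmetry of solutions tending to infinity at $0$. Liouville theorems for subcritical exponents are in \cite{DLQ}, and symmetry of singular solutions in the whole punctured space is studied, for the fractional equation, in \cite{GJY}.

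For the local equation $-\Delta u=u^p$, the classification for $\frac n{n-2}<p\le\frac{n+2}{n-2}$ is due to Gidas and Spruck \cite{GS} and to Caffarelli, Gidas and Spruck \cite{CGS}. For larger $p$, Bidaut-V\'eron and V\'eron \cite{BV} described the solutions that are assumed to satisfy the scale invariant upper bound. This background leads to the following question.

\medskip
\noindent\textbf{Question 1.} Let $\lambda>\lambda_*$. Do the solutions of \eqref{eq}, unlike those of the inequality, obey a pointwise bound at the origin? If so, what is their asymptotic behavior?
\medskip

Put
\begin{equation}\label{taud}
\tau=\frac{n+2-\alpha}{2(\lambda-1)},\qquad d=\tau-\frac{n-2}{2}.
\end{equation}
Then $d>0$ exactly when $\lambda<\lambda_c$, and the condition $\lambda_*<\lambda<\lambda^*$ is equivalent to
\begin{equation}\label{range}
-\tfrac12\min\{\alpha,1\}<d<\tfrac12\min\{\alpha,n-2\}.
\end{equation}

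\begin{rem}\label{rem1}
If \eqref{range} holds then $\tau<n-2$ and $n-\alpha<\tau\lambda<n$. Hence $A|x|^{-\tau}$ is a solution, where $A>0$ is defined by
\[
A^{2\lambda-2}\int_{\R^n}\frac{dy}{|e-y|^{\alpha}|y|^{\tau\lambda}}=\tau(n-2-\tau),\qquad |e|=1 .
\]
So no bound smaller than $|x|^{-\tau}$ is possible. Note also that a solution which is bounded near $0$ has a $C^1$ extension to $0$, by elliptic regularity.
\end{rem}

Our first theorem shows that $|x|^{-\tau}$ is the optimal bound on both sides of the critical exponent. We write $\bar u(r)$ for the mean of $u$ over $\partial B_r(0)$.

\begin{thm}\label{thm1}
Suppose $\lambda_*<\lambda<\lambda^*$ and $\lambda\ne\lambda_c$. If a solution $u$ of \eqref{eq} is unbounded near $0$, then there are positive constants $c$ and $C$ such that
\[
c|x|^{-\tau}\le u(x)\le C|x|^{-\tau}\quad\text{for small }|x|,
\]
and $u(x)=\bar u(|x|)(1+o(1))$ as $x\to0$.
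\end{thm}

The second theorem identifies the singularity.

\begin{thm}\label{thm2}
In addition to the hypotheses of Theorem \ref{thm1}, suppose $d\le4$ or $\alpha\ge n-6$. Then
\begin{equation}\label{limit}
\lim_{x\to0}|x|^\tau u(x)=A .
\end{equation}
\end{thm}

By \eqref{range} the additional hypothesis is automatic if $\alpha\le8$, and therefore also if $n\le14$. In particular, for $n=3$ and $1\le\alpha<3$ we obtain a complete classification for every $\lambda>\lambda_*$ other than $\lambda_c$, however large.

By the next theorem, neither the upper limit $\lambda^*$ nor the number $4$ can in general be increased.

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(i)] Suppose $n\ge4$, $\alpha\in(1,n)$ and $\lambda=\lambda^*$. Then for each $b\in\R^n$ with $0<|b|<1$, a positive multiple of the nonradial function $(|x|+b\cdot x)^{-\tau}$ is a solution of \eqref{eq}.
\item[(ii)] Fix $\alpha>8$ and $d\in(4,\alpha/2)$. For all large $n$, with the subcritical exponent $\lambda$ determined by \eqref{taud}, there is a positive, nonconstant, periodic function $U$ such that $|x|^{-\tau}U(\log|x|)$ is a solution of \eqref{eq}.
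\end{enumerate}
\end{thm}

Thus, for given $\alpha$, the Gidas-Spruck asymptotics \eqref{limit} hold for all $\lambda\in(\lambda_*,\lambda_c)$ in all dimensions if and only if $\alpha\le8$. We do not treat $\lambda=\lambda_*$ or $\lambda=\lambda_c$, and we do not know whether a pointwise bound exists for $\lambda\ge\lambda^*$.

Above $\lambda_c$ neither moving spheres nor a Liouville theorem is available. We use instead an inequality (Lemma \ref{lem:int}) which bounds the attraction between the segments that superlevel sets of $u$ cut from parallel lines. The bound is a constant, whereas the natural size of this attraction at scale $r$ is $r^{-1-2d}$. So for $d>-1/2$ the attraction vanishes in every blow-up limit, and the limit must be radial.

Moving such segments is the idea of Brock's continuous Steiner symmetrization \cite{Br}, which was applied to nonlocal interactions in \cite{CHVY}. Level set intervals are also compared in the recent proof of the Lane-Emden conjecture \cite{OAI}. Our point selection arguments are variants of the doubling method of \cite{PQS}. The multipliers in the proof of Theorem \ref{thm2} are of the kind introduced in control theory by Zames and Falb \cite{ZF}, and the proof of Theorem \ref{thm3}(ii) uses the variation diminishing property of P\'olya frequency functions \cite{Ka}.

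Section \ref{sec2} contains the lemmas common to all cases. Theorems \ref{thm1} and \ref{thm2} are proved for $\lambda<\lambda_c$ in Section \ref{sec3} and for $\lambda>\lambda_c$ in Section \ref{sec4}, which also contains the proof of Theorem \ref{thm3}(i). Theorem \ref{thm3}(ii) is proved in Section \ref{sec5}. Throughout, $G$ is the fundamental solution of $-\Delta$, $B_r=B_r(0)$, and
\[
\beta=n-\alpha,\qquad a=n-\tau\lambda=\frac\alpha2-d,\qquad \kappa=\tau\lambda-\beta=\frac\alpha2+d,\qquad \mu=\tau(n-2-\tau).
\]
These four numbers are positive under \eqref{range}, and $\tau(2-\lambda)=\kappa-2$.

\section{Preliminary lemmas}\label{sec2}

In this section \eqref{range} holds and $u$ is a solution which is unbounded near $0$. Constants may depend on $u$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$, and put
\[
w=\eta u,\qquad W=|x|^{-\alpha}*w^\lambda .
\]

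\begin{lem}\label{lem:basic}
The distribution $\Delta w$ belongs to $L^1(\R^n)$, $w=G*(-\Delta w)$, and
\begin{equation}\label{weq}
-\Delta w=(W+\zeta)w^{\lambda-1}+g
\end{equation}
with $0\le\zeta\in C_c^\infty(\R^n)$ and $g\in C_c(\R^n\setminus\{0\})$. For all balls,
\begin{equation}\label{avg}
\int_{B_r(z)}w\le Cr^{n-\tau},\qquad \int_{B_r(z)}|\Delta w|\le Cr^{n-2-\tau}.
\end{equation}
\end{lem}

\begin{proof}
Being nonnegative and superharmonic in the punctured ball, $u$ extends to a positive superharmonic function in $B_2$, and $\nu=-\Delta u$ is the sum of the right side of \eqref{eq} and a possible Dirac mass at $0$ \cite{BL}. Let $|z|\le1/2$, $r\le1/4$ and $m=\inf_{B_r(z)}u$. The mean value inequality and the Green function of $B_{2r}(z)$ give
\[
r^{-n}\int_{B_r(z)}u+r^{2-n}\nu(B_r(z))\le Cm .
\]
By \eqref{eq}, $\nu(B_r(z))\ge cr^{n+\beta}m^{2\lambda-1}$. Hence $m\le Cr^{-\tau}$. Since $\tau<n-2$, there is no Dirac mass, and \eqref{avg} follows for these balls. For all other balls it is obvious. Finally, $|x|^{-\alpha}*(u^\lambda-w^\lambda)$ is nonnegative and smooth in $B_1$. Multiplying it by a cutoff function supported in $B_1$ and equal to $1$ in $B_{1/2}$ gives $\zeta$, and then \eqref{weq} defines $g$.
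\end{proof}

Fix a unit vector $e$ and write $x=(x_1,x')$ with $x_1=x\cdot e$. For $x'\ne0$ and $0<\ell<w(x)$, let $I_e(x,\ell)$ be the component containing $x$ of the intersection of $\{w>\ell\}$ with the line $x+\R e$. For such a segment $I$ we denote by $\ell_I$ its level, by $I^-$ and $I^+$ its left and right endpoints, by $|I|$ its length, and by $c_I$ the $x_1$-coordinate of its midpoint. For segments $I,J$ on different lines and a strictly decreasing radial kernel $k$, smooth away from $0$, put
\[
\Phi_k(I,J)=\int_J\big[k(I^--y)-k(I^+-y)\big]dy_1=-\int_I\int_J\partial_1k(x-y)\,dy_1dx_1 .
\]
This is antisymmetric in $(I,J)$. It has the sign of $c_I-c_J$, because $\int_Jk(x-y)dy_1$ is a strictly decreasing function of $|x_1-c_J|$ on the line of $I$. For $k=|x|^{-\alpha}$ we set
\[
\Psi(I,J)=\frac{(c_I-c_J)\,\Phi_k(I,J)}{|I|\,|J|}\ge0 .
\]

\begin{lem}\label{lem:int}
For every unit vector $e$ and every bounded interval $T\subset\R$,
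\begin{equation}\label{intineq}
\iint\Psi(I,J)\,1_{\{c_I,c_J\in T\}}\,(\ell\ell')^{\lambda-1}\,d\ell\,dx\,d\ell'\,dy\le C|T| ,
\end{equation}
where $I=I_e(x,\ell)$, $J=I_e(y,\ell')$, the integral is over $0<\ell<w(x)$ and $0<\ell'<w(y)$, and $C$ is independent of $e$ and $T$.
\end{lem}

\begin{proof}
Let $dI$ be the measure on segments obtained by summing over the segments with given $(x',\ell)$ and integrating with respect to $dx'\,d\ell$. For $\varphi\ge0$ and $p\ge1$, the layer cake formula and the one-dimensional area formula give
\begin{equation}\label{cake}
\int\varphi\,w^p\,dx=p\int\ell_I^{p-1}\Big(\int_I\varphi\,dx_1\Big)dI,\qquad
\int\varphi(I^\pm)\,dI\le\int\varphi\,|\partial_1w|\,dx .
\end{equation}
Fix $t>0$ and let $\mathcal R=\{I:c_I>t\}$. The right endpoints of these segments lie in $\{x_1>t\}$, where $w$ is $C^2$ and has bounded support. So $\mathcal R$ has finite measure. The left endpoints may be close to the origin.

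Let $X=k*w^p$ and suppose $\ell_I^{p-1}X(I^\pm)$ are integrable over $\mathcal R$. We expand $w^p$ by \eqref{cake} and use Fubini's theorem. The pairs with $I,J\in\mathcal R$ cancel by antisymmetry, and so
\begin{equation}\label{pair}
\int_{\mathcal R}\ell_I^{p-1}\big[X(I^-)-X(I^+)\big]dI
=p\int_{c_I>t}\int_{c_J\le t}(\ell_I\ell_J)^{p-1}\Phi_k(I,J)\,dJ\,dI\ge0 .
\end{equation}

First take $p=1$ and let $k$ be the heat kernel at time $\varepsilon$, so that $X=e^{\varepsilon\Delta}w$ is bounded. Put
\[
\rho_\varepsilon=\frac{w-e^{\varepsilon\Delta}w}{\varepsilon}=\frac1\varepsilon\int_0^\varepsilon e^{s\Delta}(-\Delta w)\,ds .
\]
Since $w(I^-)=w(I^+)$, \eqref{pair} says that $\int_{\mathcal R}\rho_\varepsilon(I^-)\,dI\le\int_{\mathcal R}\rho_\varepsilon(I^+)\,dI$. By Lemma \ref{lem:basic}, the functions $\rho_\varepsilon$ are uniformly bounded below in $\R^n$, are uniformly bounded in $\{x_1>t\}$, and converge to $-\Delta w$ at each $x\ne0$. Fatou's lemma gives
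\begin{equation}\label{lap}
\int_{\mathcal R}(-\Delta w)(I^-)\,dI\le\int_{\mathcal R}(-\Delta w)(I^+)\,dI<\infty .
\end{equation}

By \eqref{weq} and \eqref{lap}, $\ell_I^{\lambda-1}W(I^\pm)$ are integrable over $\mathcal R$, and by \eqref{cake}
\[
\int_{\mathcal R}\ell_I^{\lambda-1}\big[W(I^-)-W(I^+)\big]dI\le\frac1\lambda\|\nabla\zeta\|_\infty\int w^\lambda+2\int|g||\nabla w| .
\]
The right side is finite and independent of $e$ and $t$. Now \eqref{pair}, with $p=\lambda$ and $k=|x|^{-\alpha}$, yields
\[
\iint_{c_J<t<c_I}(\ell_I\ell_J)^{\lambda-1}\Phi_k(I,J)\,dJ\,dI\le C .
\]
Replacing $e$ by $-e$ gives the same bound for $t<0$. Integrating over $t\in T$ proves \eqref{intineq}, because $dI$ is the image of $|I_e(x,\ell)|^{-1}d\ell\,dx$.
\end{proof}

\begin{lem}\label{lem:two}
There is a constant $N_0$ such that for every ball $B=B_r(z)$,
\begin{equation}\label{two}
\int_B\int_B\Big(w(x)^\lambda-\frac{N_0^\lambda}{|x-y|^{\tau\lambda}}\Big)_+\Big(w(y)^\lambda-\frac{N_0^\lambda}{|x-y|^{\tau\lambda}}\Big)_+\frac{dx\,dy}{|x-y|^\alpha}\le Cr .
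\end{equation}
Moreover,
\begin{equation}\label{morrey}
\int_{B_r(z)}w^\lambda\le Cr^{a}.
\end{equation}
\end{lem}

\begin{proof}
Let $x,y\in B$, $s=|x-y|$, $N_0s^{-\tau}<\ell<w(x)$ and $N_0s^{-\tau}<\ell'<w(y)$. By \eqref{avg}, the set $\{w>\ell\}\cap B_s(x)$ has measure at most $Cs^n/N_0$. Hence the directions $e$ for which $|I_e(x,\ell)|>s/8$ form a set of measure at most $C/N_0$ in $S^{n-1}$, and the same holds for $(y,\ell')$. If $N_0$ is large, there is thus a set of directions, of measure at least $c(n)>0$, for which both segments have length at most $s/8$ and $|e\cdot(x-y)|\ge s/2$. For these directions $\Psi(I,J)\ge cs^{-\alpha}$, and $c_I,c_J$ lie in $T=(z\cdot e-2r,z\cdot e+2r)$. Integrating \eqref{intineq} over $e$ gives \eqref{two}.

For \eqref{morrey} we may assume $r\le1$. Let $f=\big(w^\lambda-N_0^\lambda(r/4)^{-\tau\lambda}\big)_+1_B$. Since $2a<1+\alpha$, \eqref{two} implies
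\[
\iint_{|x-y|\ge r/4}f(x)f(y)\,dx\,dy\le Cr^{2a}.
\]
So either $\int f\le r^a$, or there is $y\in B$ with $\int_{|x-y|\ge r/4}f(x)\,dx\le Cr^a$. In both cases
\[
\int_{B_r(z)}w^\lambda\le Cr^a+\int_{B_{r/4}(y)}w^\lambda
\]
for some $y$. We iterate this inequality. The last term tends to zero because $w^\lambda\in L^1$, and the other terms form a geometric series.
\end{proof}

A radial function $|x|^{-\tau}U(\log|x|)$ satisfies the equation in $\R^n\setminus\{0\}$ if and only if
\begin{equation}\label{ode}
LU:=-U''+2dU'+\mu U=(K*U^\lambda)U^{\lambda-1}\quad\text{in }\R,
\end{equation}
where
\[
K(s)=e^{ds}K_0(s),\qquad K_0(s)=\int_{S^{n-1}}(2\cosh s-2\omega_1)^{-\alpha/2}d\omega .
\]
The kernel $K$ is integrable and decays exponentially, since $|d|<\alpha/2$. We call a bounded positive solution $U$ of \eqref{ode} a \emph{profile}. By \eqref{ode}, $U'$ and $U''$ are then bounded. The only constant profile is $A$.

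A \emph{rescaling} is a sequence $(z_k,r_k)$ with $z_k\to0$ and $r_k\to0^+$. We associate with it the functions
\[
w_k(x)=r_k^\tau w(z_k+r_kx).
\]
Along a subsequence, $\sup_Bw_k$ has a limit in $[0,\infty]$ for every ball $B$ with rational center and radius. The \emph{blow-up set} $S$ of such a subsequence consists of the points $p$ for which there are $p_k\to p$ with $w_k(p_k)\to\infty$. It is closed, and on each compact subset of $\R^n\setminus S$ the $w_k$ are uniformly bounded for large $k$. We call the rescaling \emph{tame} if all these blow-up sets are countable. Finally, let $h(z,r)$ be $r^\tau$ times the mean of $w$ over $\partial B_r(z)$.

\begin{lem}\label{lem:lim}
For a tame rescaling, a subsequence of $w_k$ converges locally uniformly off its blow-up set $S$ to a function $v$ such that
\begin{equation}\label{veq}
v=G*\big[(|x|^{-\alpha}*v^\lambda)v^{\lambda-1}\big].
\end{equation}
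Either $v\equiv0$, or $v(x)=|x-q|^{-\tau}U(\log|x-q|)$ for some point $q$ and some profile $U\le C_0$. The constant $C_0$ does not depend on the rescaling. If $p_k\to p$ and $s_k\to s>0$, then $h(z_k+r_kp_k,s_kr_k)$ tends to $s^\tau$ times the mean of $v$ over $\partial B_s(p)$.
\end{lem}

\begin{proof}
The bounds \eqref{avg} and \eqref{morrey} are scale invariant, so they hold for $w_k$. In the rescaled form of \eqref{weq}, the coefficients corresponding to $\zeta$ and $g$ tend to zero uniformly. By \eqref{morrey},
\[
\int_{|y-x|>R}\frac{w_k(y)^\lambda}{|x-y|^\alpha}\,dy\le CR^{-\kappa}.
\]
So $\Delta w_k$ is locally bounded off $S$, and a subsequence of $w_k$ converges in $C^1_{\rm loc}(\R^n\setminus S)$ to some $v$.

For each $\gamma>0$, a compact part of $S$ can be covered by finitely many balls whose radii $\rho_i$ make $\sum\rho_i^\gamma$ arbitrarily small. By \eqref{avg} and \eqref{morrey}, none of $w_k$, $w_k^\lambda$, $\Delta w_k$ concentrates on $S$. Hence $w_k\to v$ and $w_k^\lambda\to v^\lambda$ in $L^1_{\rm loc}$, the potentials $|x|^{-\alpha}*w_k^\lambda$ converge locally uniformly off $S$, and $-\Delta w_k\to(|x|^{-\alpha}*v^\lambda)v^{\lambda-1}$ in $L^1_{\rm loc}$. By \eqref{avg}, the part $|y|>R$ of the integral $G*(-\Delta w_k)$ is locally $O(R^{-\tau})$. This proves \eqref{veq}. It also proves the last assertion, since the mean of $G(\cdot-y)$ over $\partial B_s(p)$ is $\min\{G(se),G(y-p)\}$.

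Suppose $v\not\equiv0$. After rescaling, the right sides of \eqref{intineq} and \eqref{two} acquire the factor $r_k^{1+2d}$, which tends to zero. From \eqref{two} and Fatou's lemma,
\[
\min\{v(x),v(y)\}\le N_0|x-y|^{-\tau}\quad\text{for }x,y\notin S .
\]
So the sets $\{v>\ell\}$, $\ell>0$, are bounded.

Fix $e$. Almost every line parallel to $e$ misses $S$, and on such a line $v$ has at most countably many local minimum values. If $\ell<v(x)$ is not one of them, the segments $I_e(x,\ell)$ of $w_k$ converge to the corresponding segment of $v$. By \eqref{intineq} and Fatou's lemma, $\Psi(I,J)=0$ for almost all pairs of segments of $v$. Therefore almost all of these segments have the same midpoint coordinate $c(e)$. This means that $v$ is symmetric about the hyperplane $x\cdot e=c(e)$ and nonincreasing away from it.

All these hyperplanes contain the barycenter $q$ of $(v-\ell)_+$, where $\ell>0$ is fixed and small. So $v$ is radial and nonincreasing about $q$, and \eqref{avg} gives $v\le C_0|x-q|^{-\tau}$. By \eqref{veq}, $v$ extends to a positive $C^2$ solution in $\R^n\setminus\{q\}$.
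\end{proof}

\begin{lem}\label{lem:sel}
Suppose $p_k\to0$, $0<\delta_k<|p_k|$ and $\delta_k^\tau w(p_k)\to\infty$. Then there is a rescaling $(z_k,\varepsilon_k)$, with $z_k\in B_{\delta_k}(p_k)$ and $\varepsilon_k=o(\delta_k)$, which is tame and whose limits are bounded and positive.
\end{lem}

\begin{proof}
Let $z_k$ maximize $(\delta_k-|x-p_k|)^\tau w(x)$ on $\overline{B_{\delta_k}(p_k)}$. Put $D_k=\delta_k-|z_k-p_k|$ and $\varepsilon_k=w(z_k)^{-1/\tau}$. Then $D_k/\varepsilon_k\to\infty$. The rescaled functions equal $1$ at the origin and are at most $2^\tau$ for $|x|<D_k/(2\varepsilon_k)$.
\end{proof}

\begin{lem}\label{lem:small}
For each $M>0$ there is $\delta>0$ with the following property. Suppose $0\le v\le M|x|^{-\tau}$ in $\R^n$ and
\[
v\le M+G*(Vv^{\lambda-1}1_{B_1})\quad\text{in }B_1\setminus\{0\},\qquad\text{where }V=M+|x|^{-\alpha}*v^\lambda .
\]
If $\limsup_{x\to0}|x|^\tau v(x)<\delta$, then $v$ is bounded near $0$.
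\end{lem}

\begin{proof}
Suppose $|x|^\tau v\le m$ in $B_r$, where $r\le1$, and let $\rho\le1/2$. Splitting the first convolution at $|y|=r$ and the second at $|y|=\rho r$, we find
\[
|x|^\kappa V\le C(m^\lambda+\rho^\kappa)\ \text{ in }B_{\rho r},\qquad
|x|^\tau v\le C(m^\lambda+\rho^\kappa)m^{\lambda-1}+C\rho^\tau\ \text{ in }B_{\rho^2r}.
\]
Take $\rho=m^N$, where $N\kappa\ge\lambda$ and $N\tau\ge2\lambda-1$. If $m\le\delta$ and $\delta$ is small, then $|x|^\tau v\le Cm^{2\lambda-1}\le m^\lambda$ in $B_{m^{2N}r}$. By iteration, $|x|^\tau v\le m_j:=\delta^{\lambda^j}$ in a ball of radius at least $cm_j^{2N/(\lambda-1)}$. Hence $v=O(|x|^{-t})$ for some $t\in(0,\tau)$.

Given such a bound, put $t'=(t\lambda-\beta)_++t(\lambda-1)-2$. The hypothesis shows that $v$ is bounded near $0$ if $t'<0$, and that $v=O(|x|^{-t''})$ for every $t''>t'$ otherwise. The function $t'-t$ is convex in $t$, and it equals $-2$ at $t=0$ and $0$ at $t=\tau$. So $t'\le t-2(1-t/\tau)$, and finitely many steps complete the proof.
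\end{proof}

For an integrable kernel $\mathcal K$ on $\R$ we write $\widehat{\mathcal K}(z)=\int\mathcal K(s)e^{-zs}ds$.

\begin{lem}\label{lem:quad}
Suppose $\mathcal K$ is real, $\int(1+s^2)|\mathcal K|\,ds<\infty$, and $\operatorname{Im}\widehat{\mathcal K}(i\xi)\le0$ for $\xi>0$. If $F\in C^1(\R)$ and $F,F'$ are bounded, then for all $R>0$
\[
\int_{-R}^R(\mathcal K*F)F'\,ds\le\tfrac12\widehat{\mathcal K}(0)\big(F(R)^2-F(-R)^2\big)+C\|F'\|_\infty\sup_{|s|\ge R}|F'(s)| .
\]
\end{lem}

\begin{proof}
Let $J(s)=\int_{-\infty}^s\mathcal K-\widehat{\mathcal K}(0)1_{\{s>0\}}$. Then $\int(1+|s|)|J|\,ds<\infty$ and $\mathcal K*F=\widehat{\mathcal K}(0)F+J*F'$. Also $\operatorname{Re}\widehat J(i\xi)=\xi^{-1}\operatorname{Im}\widehat{\mathcal K}(i\xi)\le0$. With $f=F'1_{[-R,R]}$, Plancherel's theorem gives $\int(J*f)f\le0$. The remaining term $\int(J*(F'-f))f$ is bounded by the last term in the statement.
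\end{proof}

In the next two sections we prove the following for $d\ne0$.
\begin{itemize}
\item[(L)] There is $c>0$ such that every sequence $r_k\to0^+$ has a subsequence along which $r_k^\tau u(r_kx)$ converges, locally uniformly in $\R^n\setminus\{0\}$, to $|x|^{-\tau}U(\log|x|)$ for a profile $U$ with $c\le U\le C_0$.
\end{itemize}
Theorem \ref{thm1} is an immediate consequence of (L). Theorem \ref{thm2} follows from (L) once we know that $A$ is the only profile with positive infimum.

\section{The case $\lambda_*<\lambda<\lambda_c$}\label{sec3}

Here $d>0$. Our first result implies Theorem \ref{thm1} in this case.

\begin{thm}\label{thm:sub}
If \eqref{range} holds and $d>0$, then every solution which is unbounded near $0$ satisfies {\rm(L)}.
\end{thm}

\begin{proof}
Let $\delta$ be given by Lemma \ref{lem:small}, for an $M$ so large that the lemma applies to all solutions $v\le C_0|x|^{-\tau}$ of \eqref{veq}. We claim that the profile $U$ of any nonzero limit $v$ in Lemma \ref{lem:lim} satisfies
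\begin{equation}\label{notsmall}
\limsup_{s\to-\infty}U(s)\ge\delta .
\end{equation}
Otherwise $v$ is bounded, hence $C^1$, so $U$, $U'$ and $U''$ are $O(e^{\tau s})$ as $s\to-\infty$. Since $0<d<\tau$, we have $e^{-ds}U\in H^2(\R)$ and $X:=e^{-ds}U^\lambda\in H^1(\R)$. Put $E=\int e^{-2ds}(U'^2+\mu U^2)\,ds>0$. Multiplying \eqref{ode} by $e^{-2ds}U$ gives $E=\int(K_0*X)X$. Multiplying it by $e^{-2ds}U'$ and using that $K_0$ is even gives
\[
dE=\frac1\lambda\int(K_0*X)(X'+dX)=\frac d\lambda E .
\]
This is impossible, and \eqref{notsmall} is proved.

By \eqref{notsmall} no limit is bounded and positive. So Lemma \ref{lem:sel}, with $\delta_k=|p_k|/2$, shows that $w\le C|x|^{-\tau}$. Every rescaling $(0,r_k)$ is therefore tame, with $S\subset\{0\}$, and by \eqref{notsmall} its nonzero limits have center $q=0$.

Write $h(r)=h(0,r)$. If $h(r)\to0$ as $r\to0$, then all these limits vanish, so $|x|^\tau w\to0$ and $w$ is bounded by Lemma \ref{lem:small}. Thus we can fix $\delta'$ with $0<\delta'<\min\{\delta,\limsup_{r\to0}h(r)\}$.

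Suppose $h(r_k)\to0$ for some $r_k\to0$, and let $\rho_k$ be the least $r>r_k$ with $h(r)=\delta'$. Then $\rho_k\to0$. Also $\rho_k/r_k\to\infty$, because the spherical means of $u$ are nonincreasing. A limit of the rescaling $(0,\rho_k)$ has a profile with $U(0)=\delta'$ and $U\le\delta'$ on $(-\infty,0]$, contrary to \eqref{notsmall}. Hence $\liminf_{r\to0}h(r)>0$, and (L) follows.
\end{proof}

For Theorem \ref{thm2} we need the phase of $\widehat K$. The formula for the convolution of two powers \cite[Section 5.10]{LL}, continued analytically in the exponent, gives
\begin{equation}\label{symbol}
\widehat K(z)=\pi^{n/2}\frac{\Gamma(\frac\beta2)}{\Gamma(\frac\alpha2)}\,
\frac{\Gamma(\frac{a+z}2)\Gamma(\frac{a+2d-z}2)}{\Gamma(\frac{a+\beta+z}2)\Gamma(\frac{a+\beta+2d-z}2)}
=\widehat K(0)\frac{\Pi_a(z)}{\Pi_{a+\beta}(z)},
\end{equation}
where
\[
\Pi_t(z)=\prod_{j\ge0}\Big(1+\frac z{t+2j}\Big)^{-1}\Big(1-\frac z{t+2d+2j}\Big)^{-1}.
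\]
Fix $\xi>0$ and let $\phi(t)=\arctan(\xi/t)$, a decreasing and strictly convex function of $t>0$. By \eqref{symbol}, $\widehat K(i\xi)=|\widehat K(i\xi)|e^{-i\vartheta}$ with $\vartheta=\vartheta(2d,\beta)$, where
\[
\vartheta(l,m)=\sum_{j\ge0}\int_0^l\int_0^m\phi''(a+2j+t+t')\,dt\,dt' .
\]
This function is symmetric in $(l,m)$, positive, and increasing in $l$. With $\gamma(t)=\phi(t)-\phi(t+m)\in(0,\pi/2)$, the sum telescopes when $l$ is an even integer:
\begin{equation}\label{tele}
\vartheta(2i,m)=\gamma(a)+\gamma(a+2)+\dots+\gamma(a+2i-2).
\end{equation}
In particular,
\begin{equation}\label{easy}
\operatorname{Im}\widehat K(i\xi)\le0\quad\text{for }\xi>0,\qquad\text{if }d>0\text{ and }\min\{2d,\beta\}\le4 .
\end{equation}
In the remaining cases we correct the phase by a rational function.

\begin{lem}\label{lem:mult}
Suppose \eqref{range} holds, $d>2$ and $\beta>4$. Suppose also that $d\le4$ or $\beta\le6$. Then $\lambda<2$, and there is a function
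\[
M(z)=1+\sum_j\frac{m_j}{z+p_j},\qquad m_j>0,\quad p_j\ne0,\quad p_j\ge-c_*:=-\frac{\mu(2-\lambda)}{2d},
\]
with at most two poles, such that $\operatorname{Im}\big[\widehat K(i\xi)M(-i\xi)\big]\le0$ for all $\xi>0$.
\end{lem}

\begin{proof}
We have $\kappa>2d>4$, so $\lambda<2$. It suffices to arrange that $\psi:=\vartheta+\arg M(i\xi)$ lies in $(0,\pi)$.

\medskip\noindent\textbf{Case I.} Suppose $l:=\min\{2d,\beta\}\le6$. Put $m=\max\{2d,\beta\}$ and $M(z)=1+m/(z+a)$. Then $\psi=\vartheta(l,m)-\gamma(a)$, and \eqref{tele} gives $0<\psi\le\gamma(a+2)+\gamma(a+4)<\pi$.

\medskip\noindent\textbf{Case II.} Otherwise $6<2d\le8$. Put $m=\beta$, $c=\max\{a,\min\{a+m,c_*\}\}$ and
\[
M(z)=\frac{z+a+2+m}{z+a+2}\cdot\frac{z-a}{z-c}.
\]
The residue at $-a-2$ is positive. There is a pole at $c$ only if $a<c\le c_*$, and its residue is positive. So $M$ has the required form. Since $\arg M(i\xi)=-\gamma(a+2)-\phi(a)+\phi(c)$, \eqref{tele} gives
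\[
0<\gamma(a+4)+\phi(c)-\phi(a+m)<\psi\le\gamma(a+4)+\gamma(a+6)+\phi(c)-\phi(a+m).
\]
If $c=a+m$ we are done. If not, then $c\ge c_*$. Put $y=a+m+6$. From $\alpha/2>d>3$ we get
\[
3c_*=\frac{3(\kappa-2)}{2d}\cdot\frac{n-2-2d}{2}>n-2-2d>y-8 .
\]
Hence
\[
\phi(a+m)+\phi(a+m+4)+\phi(a+m+6)\ge3\phi(y)\ge\phi(y/3)\ge\phi(c+8/3).
\]
By convexity, $\phi(c)-\phi(c+8/3)\le\pi/2-\phi(8/3)$. Therefore
\[
\psi\le\phi(a+4)+\phi(a+6)+\frac\pi2-\phi(8/3)<\pi .\qedhere
\]
\end{proof}

Together with Theorem \ref{thm:sub}, the next result implies Theorem \ref{thm2} for $d>0$.

\begin{thm}\label{thm:rigid}
Suppose \eqref{range} holds, $d>0$, and either $d\le4$ or $\beta\le6$. Then $A$ is the only profile with positive infimum.
\end{thm}

\begin{proof}
Let $U$ be such a profile and put $F=U^\lambda$, so that $K*F=U^{1-\lambda}LU$. Then
\begin{equation}\label{popov}
(K*F)F'=2d\lambda U'^2+\frac\lambda2\big(\mu U^2-U'^2\big)' .
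\end{equation}
Let $M=1$ if $\min\{2d,\beta\}\le4$, and let $M$ be as in Lemma \ref{lem:mult} otherwise. We write $D=d/ds$. We also write $f_1\simeq f_2$ if $f_1-f_2$ is the derivative of a bounded function which has equal limits at $\pm\infty$ in case $(U,U')\to(A,0)$ at $\pm\infty$.

Let $p=p_j$, and let $H$ be the bounded solution of $H'=p(F-H)$. It is an exponentially weighted average of $F$, so $\inf H>0$, and $(D+p)^{-1}F'=F-H$. Since $U^{2-\lambda}F'\simeq0$,
\[
2dU^{1-\lambda}U'(F-H)=\frac{2d}{2-\lambda}(U^{2-\lambda})'(F-H)\simeq\frac{2dp}{2-\lambda}U^{2-\lambda}(F-H).
\]
Put $\tilde\mu=\mu+2dp/(2-\lambda)$, which is nonnegative because $p\ge-c_*$. As $1<\lambda<2$, the function
\[
\mathcal L(f,f_1)=\frac{f_1^2}{\lambda^2f^{2-2/\lambda}}+\tilde\mu f^{2/\lambda}
\]
is convex on $(0,\infty)\times\R$, and $\mathcal L(F,F')=U'^2+\tilde\mu U^2$. Therefore
\begin{align*}
(K*F)(F-H)&\simeq U^{1-\lambda}(-U''+\tilde\mu U)(F-H)
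\simeq\frac\lambda2\nabla\mathcal L(F,F')\cdot(F-H,F'-H')\\
&\ge\frac\lambda2\nabla\mathcal L(H,H')\cdot(F-H,F'-H')=\frac\lambda{2p}\big(\mathcal L(H,H')\big)'\simeq0 .
\end{align*}
Moreover, with $Z=(p-D)^{-1}(K*F)$,
\[
(K*F)(F-H)-ZF'=-\big(Z(F-H)\big)'\simeq0 .
\]

Let $\mathcal K=M(-D)K$. We multiply these relations by $m_j$ and add them to \eqref{popov}. The result is
\[
(\mathcal K*F)F'\ge2d\lambda U'^2+f,\qquad f\simeq0 .
\]
By \eqref{easy} or Lemma \ref{lem:mult}, Lemma \ref{lem:quad} applies to $\mathcal K$. Integration over $[-R,R]$ shows that $U'\in L^2(\R)$. Since $U''$ is bounded, $U'\to0$ at $\pm\infty$. Every limit of translates of $U$ at infinity is then a constant profile, so $U\to A$ at $\pm\infty$. Integrating once more and letting $R\to\infty$, we obtain $2d\lambda\int U'^2\le0$.
\end{proof}

\section{The case $\lambda_c<\lambda\le\lambda^*$}\label{sec4}

Until the proof of Theorem \ref{thm3}(i) at the end of this section, we assume \eqref{range} and $d<0$. The following lemma reduces Theorem \ref{thm2} to (L).

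\begin{lem}\label{lem:super}
Every nonconstant profile satisfies $U(-\infty)=0$ and $U(+\infty)=A$.
\end{lem}

\begin{proof}
Changing the sign of $d$ replaces $K(s)$ by $K(-s)$. Since $|d|<1/2$, \eqref{easy} shows that Lemma \ref{lem:quad} applies to $\mathcal K=-K$. With \eqref{popov} this gives $U'\in L^2(\R)$. As before $U'\to0$, and $U$ has limits $U_\pm\in\{0,A\}$ at $\pm\infty$. Letting $R\to\infty$ in Lemma \ref{lem:quad}, we get
\[
\mathcal E(U_+)-\mathcal E(U_-)\le2d\lambda\int U'^2<0,\qquad\text{where }\mathcal E(t)=\tfrac12\widehat K(0)t^{2\lambda}-\tfrac12\lambda\mu t^2 .
\]
The lemma follows because $\mathcal E(A)=\frac12(1-\lambda)\mu A^2<0=\mathcal E(0)$.
\end{proof}

Now let $u$ be a solution which is unbounded near $0$. The next two lemmas say that a concentration of $u$ remains visible at larger scales.

\begin{lem}\label{lem:persist}
Let $z_k\to0$ and $0<\varepsilon_k<r_k\to0$. Suppose all rescalings $(z_k,\rho_k)$ with $\varepsilon_k\le\rho_k\le r_k$ are tame. If $\liminf h(z_k,\varepsilon_k)>0$, then $\liminf h(z_k,r_k)>0$.
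\end{lem}

\begin{proof}
Suppose $h(z_k,r_k)\to0$ along a subsequence. Fix $\delta$ with $0<\delta<\min\{A,\liminf h(z_k,\varepsilon_k)\}$, and let $\rho_k$ be the largest $r<r_k$ with $h(z_k,r)=\delta$. By Lemma \ref{lem:lim} the limits of $(z_k,r_k)$ vanish identically, and hence $r_k/\rho_k\to\infty$. A limit $v$ of $(z_k,\rho_k)$ thus satisfies $\bar v(1)=\delta$ and $R^\tau\bar v(R)\le\delta$ for all $R\ge1$. But Lemmas \ref{lem:lim} and \ref{lem:super} give $R^\tau\bar v(R)\to A$ as $R\to\infty$, a contradiction.
\end{proof}

\begin{lem}\label{lem:visible}
Let $(z_k,r_k)$ be a tame rescaling with blow-up set $S$ and limit $v$. Let $p\in S$ satisfy $\liminf|p+z_k/r_k|>0$. Suppose all rescalings $(z_k',\rho_k)$ with $(z_k'-z_k)/r_k\to p$ and $\rho_k\le r_k$ are tame. Then $v$ is unbounded near $p$.
\end{lem}

\begin{proof}
Choose $p_k\to p$ with $w_k(p_k)\to\infty$. Apply Lemma \ref{lem:sel} at the points $z_k+r_kp_k$, with $\delta_k/r_k$ tending to zero sufficiently slowly. This yields $z_k'$ and $\varepsilon_k=o(r_k)$ with $(z_k'-z_k)/r_k\to p$ and $\liminf h(z_k',\varepsilon_k)>0$.

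If $v$ were bounded near $p$, then $\lim_kh(z_k',sr_k)\le Cs^\tau$ for each small $s$. A diagonal argument would give $s_k\to0$ with $s_kr_k>\varepsilon_k$ and $h(z_k',s_kr_k)\to0$. This contradicts Lemma \ref{lem:persist}.
\end{proof}

\begin{thm}\label{thm:super}
If \eqref{range} holds and $d<0$, then every solution which is unbounded near $0$ satisfies {\rm(L)}.
\end{thm}

\begin{proof}
Fix $N>2^\tau C_0$. We call a pair of distinct nonzero points $x,y$ \emph{bad} if
\[
\min\{w(x),w(y)\}>N|x-y|^{-\tau}.
\]
Two distinct points of a blow-up set give rise to bad pairs for all large $k$.

\medskip\noindent\textbf{Step 1.} We claim that for some $\sigma>0$ no bad pair satisfies $|x|\le\sigma$ and $|x-y|\le\sigma|x|$.

Otherwise, for $k\ge8$, there are bad pairs $(x_k,y_k)$ with $|x_k|\le1/k$ and $r_k:=|x_k-y_k|\le|x_k|/k^2$. If there is a bad pair $(x,y)$ with
\begin{equation}\label{closer}
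|x-y|\le r_k/2,\qquad |x-x_k|\le kr_k,
\end{equation}
we replace $(x_k,y_k)$ by it and repeat. In this process $x_k$ moves by at most a quarter of its original distance from $0$. So the pairs stay in a set on which $w$ is bounded, and the process stops. We may thus assume that no bad pair satisfies \eqref{closer}, and we still have $x_k\to0$ and $r_k/|x_k|\to0$.

Consider any rescaling $(z_k',\rho_k)$ with $|z_k'-x_k|=O(r_k)$ and $\rho_k\le r_k$. Distinct points of its blow-up sets are at least $1/2$ apart, so it is tame. Let $v$ be a limit of $(x_k,r_k)$, so that $v\le C_0|x-q|^{-\tau}$ for some $q$. We may assume $(y_k-x_k)/r_k\to e$, where $|e|=1$. One of the points $0$ and $e$, say $p$, satisfies $|p-q|\ge1/2$. Since $v$ is bounded near $p$, Lemma \ref{lem:visible} shows that $p$ is not a blow-up point. The convergence is therefore uniform near $p$, and $N\le v(p)\le2^\tau C_0$. This contradiction proves the claim.

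\medskip\noindent\textbf{Step 2.} Let $(z_k,r_k)$ be any rescaling. By Step 1, every point of a blow-up set is isolated, except possibly $\lim(-z_k/r_k)$. Hence all rescalings are tame.

If $h(0,r)\to0$ as $r\to0$, then all limits of rescalings $(0,r_k)$ vanish, and by Lemma \ref{lem:visible} there is no blow-up point other than $0$. Then $|x|^\tau w\to0$, and $w$ is bounded by Lemma \ref{lem:small}. So $\limsup_{r\to0}h(0,r)>0$, and Lemma \ref{lem:persist} gives $c:=\liminf_{r\to0}h(0,r)>0$.

Every limit $v$ of a rescaling $(0,r_k)$ now satisfies $\bar v(s)\ge cs^{-\tau}$ for all $s>0$. Consequently its center is $q=0$ and its profile is at least $c$. By Lemma \ref{lem:visible} there is no blow-up point other than $0$. This is (L).
\end{proof}

The proofs of Theorems \ref{thm1} and \ref{thm2} are now complete.

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Here $d=-1/2$, $\tau=(n-3)/2$, $\kappa=(\alpha-1)/2$ and $\tau\lambda=n-1-\kappa$. Let $\psi=|x|+b\cdot x$. From $\Delta\psi=(n-1)/|x|$ and $|\nabla\psi|^2=2\psi/|x|-(1-|b|^2)$ we get
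\[
-\Delta\psi^{-\tau}=\tau(\tau+1)(1-|b|^2)\psi^{-\tau-2}.
\]
For unit vectors $\omega\ne\omega'$, symmetrizing in $s$ and substituting $y=2\sinh(s/2)$ gives
\[
\int_\R\frac{e^{-s/2}\,ds}{(2\cosh s-2\omega\cdot\omega')^{\alpha/2}}=\int_\R\frac{dy}{(y^2+|\omega-\omega'|^2)^{\alpha/2}}=C|\omega-\omega'|^{-2\kappa}.
\]
Hence
\[
(|x|^{-\alpha}*\psi^{-\tau\lambda})(r\omega)=Cr^{-\kappa}\int_{S^{n-1}}\frac{(1+b\cdot\omega')^{-(n-1-\kappa)}}{|\omega-\omega'|^{2\kappa}}\,d\omega'=C'\psi(r\omega)^{-\kappa}.
\]
The last equality is the conformal covariance of the kernel $|\omega-\omega'|^{-2\kappa}$ on $S^{n-1}$ \cite{Li}. Since $\kappa+\tau(\lambda-1)=\tau+2$, a multiple of $\psi^{-\tau}$ satisfies \eqref{eq}. It satisfies \eqref{class} because $n-\alpha<\tau\lambda<n$.
\end{proof}

\section{The case $d>4$}\label{sec5}

To prove Theorem \ref{thm3}(ii) we construct a nonconstant periodic profile. The numbers $\alpha$ and $d\in(4,\alpha/2)$ are fixed, hence so are $a$ and $\kappa$. As $n\to\infty$,
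\begin{equation}\label{eps}
\varepsilon:=2-\lambda=\frac{\kappa-2}{\tau}\to0^+,\qquad \mu\varepsilon^2\to(\kappa-2)^2>4 .
\end{equation}
We regard functions of period $2\pi/\xi$ as functions of $\theta=\xi s\in\T=\R/2\pi\mathbb Z$, and put
\[
S_{n,\xi}(\theta)=\sum_{k\in\mathbb Z}\frac{\widehat K(ik\xi)}{\widehat K(0)}e^{ik\theta},\qquad
S_\xi(\theta)=\sum_{k\in\mathbb Z}\Pi_a(ik\xi)e^{ik\theta}.
\]
Up to a positive factor, $S_\xi$ is the periodization of $e^{ds}(\cosh s)^{-\alpha/2}$. It is positive, real analytic and nonconstant.

For $\beta\ge4$, pairing the factors of index $j$ in $\Pi_{a+\beta}$ with those of index $j+2$ in $\Pi_a$ shows that $|\widehat K(i\xi)|\le C\widehat K(0)(1+|\xi|)^{-4}$, with $C$ independent of $n$. Also $\Pi_{a+\beta}\to1$ locally uniformly as $n\to\infty$. By \eqref{symbol},
\begin{equation}\label{conv}
S_{n,\xi}\to S_\xi\quad\text{in }C^2(\T),\text{ locally uniformly in }\xi>0 .
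\end{equation}

\begin{lem}\label{lem:max}
The function $S_\xi$ has exactly one maximum point on $\T$, and $S_\xi''<0$ there. This point is represented by a continuous function $\Theta:(0,\infty)\to\R$, and there are $\xi_1<\xi_2$ with $\Theta(\xi_1)<2\pi<\Theta(\xi_2)$.
\end{lem}

\begin{proof}
For continuous $f$ on $\T$, let $Z(f)$ be the number of its sign changes around the circle. It is lower semicontinuous under pointwise convergence. If $f\in C^1(\T)$ and $t\ne0$ is real, the mean value theorem applied to $e^{t\theta}f$ gives $Z(f)\le Z(f+f'/t)$. By the product formula for $\Pi_a$, convolution with $S_\xi$ therefore does not increase $Z$.

We apply this to $\rho''+t$, where $t\ge0$ and $\rho$ is a narrow cubic B-spline of mean one. This function is negative on at most one arc. Letting the width of $\rho$ tend to zero, we obtain
\[
Z(S_\xi''+t)\le2\quad\text{for all }t\ge0 .
\]
The case $t=0$ and analyticity show that $S_\xi'$ is strictly decreasing on one arc and strictly increasing on the complementary arc. So $S_\xi$ has exactly two critical points, a maximum $\theta_+$ inside the first arc and a minimum. If $S_\xi''(\theta_+)=0$, then $Z(S_\xi''+t)\ge4$ for small $t>0$, which is impossible.

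Write $\Pi_a(i\xi)=|\Pi_a(i\xi)|e^{-i\vartheta_0(\xi)}$, where
\[
\vartheta_0(\xi)=\sum_{j\ge0}\int_0^{2d}\frac{\xi\,dt}{(a+2j+t)^2+\xi^2}.
\]
Then $\vartheta_0\to0$ as $\xi\to0$, and $\vartheta_0\to\pi d/2$ as $\xi\to\infty$. Let the minimum point be $\theta_++2l$, with $0<l<\pi$. The functions $S_\xi'$ and $\cos(\theta-\theta_+-l)-\cos l$ have opposite signs. Integrating their product gives $\sin(\theta_++l-\vartheta_0)>0$, so $\theta_+\not\equiv\vartheta_0+\pi$. The representative $\Theta$ of $\theta_+$ in $(\vartheta_0-\pi,\vartheta_0+\pi)$ is therefore continuous in $\xi$, and $\Theta<2\pi$ for small $\xi$.

For each fixed $N$, the product formula gives $|\Pi_a(ik\xi)/\Pi_a(i\xi)|\le(2/(1+k^2))^N$ for all $k\ge2$, once $\xi$ is large. Hence
\[
\frac{S_\xi(\theta)-1}{2|\Pi_a(i\xi)|}-\cos(\theta-\vartheta_0)\to0\quad\text{uniformly as }\xi\to\infty .
\]
It follows that $\Theta(\xi)\to\pi d/2>2\pi$.
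\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
For $\sigma\in(0,1)$, let $\mathcal P$ be the set of probability measures $P$ on $\T$ with $\int(1-\cos\theta)\,dP\le\sigma$. It is convex and weak-$*$ compact. For $(P,\xi)\in\mathcal P\times[\xi_1,\xi_2]$ put
\[
Y(\theta)=\int S_{n,\xi}(\theta-\theta')\,dP(\theta').
\]
By \eqref{conv}, $Y$ is as close to $S_\xi$ in $C^2$ as we wish, provided $\sigma$ is small and $n$ is large. By Lemma \ref{lem:max} we can fix $\sigma$ so that the following holds for all large $n$. The function $Y$ is positive and has a unique maximum point, represented by a number $\theta^*(P,\xi)$ near $\Theta(\xi)$. This number is continuous in $(P,\xi)$, and
\begin{equation}\label{ends}
\theta^*(P,\xi_1)<2\pi<\theta^*(P,\xi_2).
\end{equation}
Moreover, with $y^*=\max\log Y$, the function $Q=y^*-\log Y$ satisfies
\begin{equation}\label{Q}
c\operatorname{dist}(\theta,\theta^*)^2\le Q\le C\operatorname{dist}(\theta,\theta^*)^2,\qquad Q'^2\le CQ,\qquad|Q''|\le C .
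\end{equation}
Here and below, primes denote derivatives in $s$, and constants are independent of $n$, $P$ and $\xi$.

Consider the equation
\begin{equation}\label{aux}
LU=\mu YU^{\lambda-1}.
\end{equation}
Since $1<\lambda<2$, small constants are subsolutions and large constants are supersolutions. So there is a positive solution of period $2\pi/\xi$. In terms of $\varphi=\varepsilon\log U$, \eqref{aux} reads
\[
\mathcal N(\varphi):=e^\varphi\Big[1+\frac{\varepsilon(2d\varphi'-\varphi'')-\varphi'^2}{\mu\varepsilon^2}\Big]=Y .
\]
If $\varphi_1$ is periodic and $\mathcal N(\varphi_1)\ge Y$, evaluation at a maximum point of $\varphi-\varphi_1$ shows that $\varphi\le\varphi_1$. Likewise $\mathcal N(\varphi_1)\le Y$ implies $\varphi\ge\varphi_1$. In particular $U$ is unique. By compactness it then depends continuously on $(P,\xi)$.

By \eqref{eps} and \eqref{Q}, for $0<t\le1$ and any constant $b$,
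\[
e^{(1-t)Q+b}\big(1-C\varepsilon-Ct^2Q\big)\le\frac{\mathcal N(y^*-tQ+b)}{Y}\le e^{(1-t)Q+b}(1+C\varepsilon).
\]
Taking $t=1$ and $b=-C_1\varepsilon$, with $C_1$ large, gives a subsolution. Taking a small fixed $t$ and $b=C_1\varepsilon$ gives a supersolution. Hence
\[
c\,e^{-\lambda Q/\varepsilon}\le e^{-\lambda y^*/\varepsilon}U^\lambda\le Ce^{-t\lambda Q/\varepsilon}.
\]
By \eqref{Q}, the probability measure $\tilde P=U^\lambda d\theta/\int_\T U^\lambda d\theta$ satisfies $\int\operatorname{dist}(\theta,\theta^*)^2d\tilde P\le C\varepsilon$. So for large $n$, the rotation $P_1$ of $\tilde P$ through the angle $-\theta^*$ belongs to $\mathcal P$.

Let $\xi'$ be the point of $[\xi_1,\xi_2]$ nearest to $\xi+2\pi-\theta^*$. The map $(P,\xi)\mapsto(P_1,\xi')$ is a continuous map of $\mathcal P\times[\xi_1,\xi_2]$ into itself, and it has a fixed point by the Schauder-Tychonoff theorem. At this point $\theta^*<2\pi$ would force $\xi=\xi_2$, and $\theta^*>2\pi$ would force $\xi=\xi_1$. Both contradict \eqref{ends}. Thus $\theta^*=2\pi$ and $P=\tilde P$.

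Consequently $Y$ is a positive multiple of $K*U^\lambda$, and by \eqref{aux} a positive multiple of $U$ solves \eqref{ode}. It is not constant, because $\tilde P\in\mathcal P$ and $\sigma<1$. The corresponding function $|x|^{-\tau}U(\log|x|)$ satisfies \eqref{eq}, and it satisfies \eqref{class} because $n-\alpha<\tau\lambda<n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFPY} J. H. Andrade, T. Feng, P. Piccione and M. Yang, Asymptotic behavior of solutions to critical Hartree equations with isolated singularities, arXiv:2505.19021.

\bibitem{BV} M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991), 489--539.

\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for linear elliptic equations, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 263--266.

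\bibitem{Br} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, Invent. Math. 218 (2019), 889--977.

\bibitem{CZ1} H. Chen and F. Zhou, Classification of isolated singularities of positive solutions for Choquard equations, J. Differential Equations 261 (2016), 6668--6698.

\bibitem{CZ2} H. Chen and F. Zhou, Isolated singularities of positive solutions for Choquard equations in sublinear case, arXiv:1610.09062.

\bibitem{DLQ} W. Dai, Z. Liu and G. Qin, Classification of nonnegative solutions to static Schr\"odinger-Hartree-Maxwell type equations, SIAM J. Math. Anal. 53 (2021), 1379--1410.

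\bibitem{GT} M. Ghergu and S. D. Taliaferro, Pointwise bounds and blow-up for Choquard-Pekar inequalities at an isolated singularity, J. Differential Equations 261 (2016), 189--217.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GJY} G. Gu, A. Jevnikar and Z. Yang, Isolated singularities for fractional Hartree equations, arXiv:2606.10990.

\bibitem{Ka} S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.

\bibitem{Li} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., American Mathematical Society, 2001.

\bibitem{MV} V. Moroz and J. Van Schaftingen, A guide to the Choquard equation, J. Fixed Point Theory Appl. 19 (2017), 773--813.

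\bibitem{OAI} OpenAI, The subcritical H\'enon-Lane-Emden conjecture, preprint, 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.

\bibitem{ZF} G. Zames and P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, SIAM J. Control 6 (1968), 89--108.

\end{thebibliography}

\end{document}
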